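\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\DD}{\mathbb{D}}
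\newcommand{\Rn}{\mathbb{R}_{\geq0}^{n}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{On the constancy regions for mixed test ideals over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a smooth affine variety over any perfect field of
characteristic $p$, the constancy regions of the mixed test ideals
$\tau(\fa_1^{c_1}\cdots\fa_n^{c_n})$ are the fibers of a $p$-fractal function,
although a bounded set may meet infinitely many of them. The same description
was expected over every $F$-finite field. We show that it fails for two
principal ideals in $\FF_p((t))[x,y]$.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the influence of the ground field on the way mixed test
ideals vary with their exponents.

Let $\fa_1,\ldots,\fa_n$ be nonzero ideals in an $F$-finite regular domain $R$
of characteristic $p$. The construction of Hara and Yoshida \cite{HY} attaches
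to each $\bc\in\Rn$ a \emph{mixed test ideal}
$\tau(\fa^{\bc})=\tau(\fa_1^{c_1}\cdots\fa_n^{c_n})$. The fibers of the map
$\bc\mapsto\tau(\fa^{\bc})$ are the \emph{constancy regions}. For multiplier
ideals in characteristic zero, a log resolution shows that the corresponding
regions are cut out by rational linear inequalities. Blickle, Musta\c{t}\u{a}
and Smith \cite{BMS} obtained the same picture for test ideals when $n=1$ and
$R$ is essentially of finite type over an $F$-finite field.

P\'erez \cite{Per} found that for $n\geq2$ the regions need not be polyhedral.
His main theorem says that if $R$ is essentially of finite type over a
\emph{finite} field, then they are the fibers of a $p$-fractal
$\varphi:\Rn\to\NN$. This notion, due to Monsky and Teixeira \cite{MT}, asks
that the functions $\varphi((\bt+\bb)/p^e)$ span a finite dimensional space on
bounded sets (Definition \ref{def:fractal}). The proof depends on the fact that
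only finitely many test ideals have exponents in a given bounded set.
Carvajal-Rojas and St\"abler \cite[Theorem C]{CS} recently extended the
finiteness and the fractal description to Cartier modules, over a class of
fields containing the finitely generated ones. They record the expectation that
P\'erez's results hold over every $F$-finite field \cite[Section 1]{CS}.

We prove the fractal description over all perfect fields, and in particular
over all algebraically closed ones.

\begin{thm*}[Theorem \ref{thm:main}]
Let $k$ be a perfect field or, more generally, a separable algebraic extension
of a rational function field $k_0(t_1,\ldots,t_d)$ with $k_0$ perfect. Let $R$
be a regular domain of finite type over $k$, or its localization at a prime.
For any nonzero ideals $\fa_1,\ldots,\fa_n$ of $R$ there is a $p$-fractal
$\varphi:\Rn\to\NN$ with
\[
\tau(\fa^{\bc})=\tau(\fa^{\bd})\Longleftrightarrow\varphi(\bc)=\varphi(\bd).
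\]
The characteristic function of each constancy region is also a $p$-fractal.
\end{thm*}

The proof applies as well to test modules of finitely generated Cartier
algebras on singular rings (Proposition \ref{prop:admissible}). The general
expectation, however, is false in every characteristic.

\begin{thm*}[Examples \ref{ex:infinite}, \ref{ex:laurent}, \ref{ex:complete}
and \ref{ex:local}]
Let $k$ be a perfect field that is not algebraic over $\FF_p$.
\begin{enumerate}
\item There are two principal ideals in $k[x,y]$ that have infinitely many
mixed test ideals with exponents in $[0,1]^2$.
\item There are two principal ideals in $\FF_p((t))[x,y]$ with a constancy
region that is not a fiber of any $p$-fractal.
\item Such a region also occurs in $\FF_p[[t,x,y]]$, and in the localization of
$k[s,x,y]$ at a suitable multiplicative set.
\end{enumerate}
\end{thm*}

By (1), the function $\varphi$ in the first theorem is in general unbounded on
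the unit cube, so it cannot come from a finiteness argument. We show instead
that the \emph{relation} $\tau(\fa^{\bc})\subseteq\tau(\fa^{\bd})$ is recognized
by a finite automaton reading the base $p$ digits of $\bc$ and $\bd$. The tool
for this is Derksen's method for the Skolem--Mahler--Lech problem in
characteristic $p$ \cite{Der}. We then let $\varphi(\bc)$ encode the first
point, in a suitable order, of the region containing $\bc$.

One part of P\'erez's work does extend to all rings essentially of finite type
over an $F$-finite field. For a fixed ideal $J$, the set
$B^J(\fa)=\{\bc\mid\tau(\fa^{\bc})\not\subseteq J\}$ has a $p$-fractal
characteristic function (Theorem \ref{thm:BJ}). It follows that the $F$-volumes
of \cite{BNR} are rational in such regular domains. We do not classify the
imperfect fields over which the first theorem holds.

Section 2 collects the facts on test ideals and semilinear maps that we need.
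In Section 3 we construct the automata, and in Section 4 the function
$\varphi$. Section 5 contains the counterexamples, whose proofs do not use the
results of Sections 3 and 4.

\section{Preliminaries}

All rings are Noetherian and $F$-finite of characteristic $p$, the letter $q$
denotes a power of $p$, and $0\in\NN$. Operations and inequalities on vectors
are taken coordinatewise, $\be_1,\ldots,\be_n$ is the standard basis, and
$\boldsymbol1=\sum\be_i$. An additive map $\psi$ of $R$-modules is
\emph{$p^{-e}$-linear} if $\psi(r^{p^e}v)=r\psi(v)$, and \emph{$p$-linear} if
$\psi(rv)=r^p\psi(v)$. We write $F^e_*M$ for $M$ with $r$ acting as $r^{p^e}$.

Let $R$ be a regular domain. For an ideal $\fb$, the root $\fb^{[1/q]}$ is the
least ideal $J$ with $\fb\subseteq J^{[q]}$. If $R$ has a basis $(h_j)$ over
$R^q$, then \cite[Proposition 2.5]{BMS} gives
\begin{equation}\label{eq:root}
\fb=\Big(\sum_j a_{ij}^q h_j\Big)_i\quad\Longrightarrow\quad
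\fb^{[1/q]}=(a_{ij})_{i,j}.
\end{equation}
By definition, $\tau(\fa^{\bc})=(\fa^{\lceil q\bc\rceil})^{[1/q]}$ for $q\gg0$.
From $(\fb^{[1/q]})^{[1/q']}=\fb^{[1/qq']}$ we get
$\tau(\fa^{\bc/q})=\tau(\fa^{\bc})^{[1/q]}$. Since also
$(g^q\fb)^{[1/q]}=g\,\fb^{[1/q]}$, principal ideals $\fa_i=(f_i)$ satisfy
\begin{equation}\label{eq:recursion}
\tau(f^{(\bc+\bb)/q})=\big(f^{\bb}\,\tau(f^{\bc})\big)^{[1/q]}
\qquad(\bb\in\NN^n).
\end{equation}

Our positive results use only the following three properties.

\begin{defn}
Let $R$ be essentially of finite type over an $F$-finite field, not necessarily
regular. Let $\fa_1,\ldots,\fa_n$ be ideals and $M$ a finitely generated
$R$-module. A family of submodules $\tau(\bc)\subseteq M$, $\bc\in\Rn$, is
\emph{admissible} if:
\begin{enumerate}
\item[(A1)] for every $\bc$, we have $\tau(\bc')=\tau(\bc)$ for all
$\bc'\geq\bc$ close enough to $\bc$;
\item[(A2)] there is $m\in\NN$ such that $\tau(\bc+\be_i)=\fa_i\tau(\bc)$
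whenever $c_i\geq m$;
\item[(A3)] there are finitely many $p^{-e_j}$-linear maps $\kappa_j:M\to M$,
with $e_j\geq1$, such that $\tau(\bc)=\sum_j\kappa_j(\tau(p^{e_j}\bc))$ for all
$\bc$.
\end{enumerate}
\end{defn}

If $\fb$ has $\mu$ generators, the pigeonhole principle gives
\begin{equation}\label{eq:pigeon}
\fb^{N+q}=\fb^{[q]}\fb^N\qquad\text{for }N\geq\mu q.
\end{equation}

Let $\mathcal C=\bigoplus_{e\geq0}\mathcal C_e$ be a Cartier algebra acting on
$M$. Thus $\mathcal C_0=R$, and $r\kappa=\kappa r^{p^e}$ for
$\kappa\in\mathcal C_e$. Call a submodule $N\subseteq M$ \emph{large} if for
every associated prime $\eta$ of $M$ some power of $\mathcal C_+$ maps
$H^0_\eta(M_\eta)$ into $N_\eta$. The test module
$\tau(M,\mathcal C,\fa^{\bc})$ of Blickle and St\"abler is the least large
submodule that is stable under all $\mathcal C_e\fa^{\lceil p^e\bc\rceil}$,
$e\geq1$. It exists when $R$ is essentially of finite type over an $F$-finite
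field \cite{BS}.

\begin{prop}\label{prop:admissible}
For $R$ essentially of finite type over an $F$-finite field, the following
families are admissible:
\begin{enumerate}
\item $\tau(\fa^{\bc})$, if $R$ is a regular domain and the $\fa_i$ are nonzero;
\item $\tau(M,\mathcal C,\fa^{\bc})$, if $\mathcal C$ is finitely generated and
no $\fa_i$ is contained in an associated prime of $M$.
\end{enumerate}
\end{prop}

\begin{proof}
These properties are standard. In case (1), (A1) and (A2) are
\cite[Proposition 3.10 and Theorem 3.21]{Per}. For (A3), take generators
$\kappa_j$ of the $R$-module $\operatorname{Hom}_R(F_*R,R)$. Applying
\eqref{eq:root} locally gives $\fb^{[1/p]}=\sum_j\kappa_j(\fb)$.

In case (2), for every large $G\subseteq\tau(\bc)$ and every $e_0\geq1$ we have
\[
\tau(\bc)=\sum_{e\geq e_0}\mathcal C_e\,\fa^{\lceil p^e\bc\rceil}G,
\]
because the sum is large, stable, and contained in $\tau(\bc)$. As $\tau$ is
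decreasing, one $G$ serves for all $\bc$ in a bounded set. Now (A2) follows
from \eqref{eq:pigeon}. If $\kappa_j\in\mathcal C_{e_j}$, $e_j\geq1$, generate
$\mathcal C$, then $\mathcal C_e=\sum_j\kappa_j\mathcal C_{e-e_j}$ for large
$e$, which gives (A3). Finally $\fa^{\boldsymbol1}G$ is large too, so
$\tau(\bc)=\sum_{e=1}^{e_1}\mathcal C_e\,
\fa^{\lceil p^e\bc\rceil+\boldsymbol1}G$ for some $e_1$. This lies in
$\tau(\bc')$ when $\bc\leq\bc'\leq\bc+p^{-e_1}\boldsymbol1$, which proves (A1).
\end{proof}

The next lemma is a form of Anderson's contraction argument \cite{And}; compare
\cite[Proposition 3.2]{BMS} and \cite{Bli}.

\begin{lem}\label{lem:stable}
Let $k_0$ be an $F$-finite field, $k$ a separable algebraic extension of
$k_0(t_1,\ldots,t_d)$ with $d\geq0$, and $R$ essentially of finite type over
$k$. Let $\Psi$ be a finite set of $p^{-1}$-linear endomorphisms of a finitely
generated $R$-module $M$. Then each finite subset of $M$ lies in a
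$\Psi$-stable $k_0$-subspace of finite dimension.
\end{lem}

\begin{proof}
Enlarge the subset to generators $y_1,\ldots,y_h$ of $M$. Suppose first that
$R$ is a localization of a finitely generated $k_0$-subalgebra $A$. Choose
finitely many generators $g_j$ of $A$ as an $A^p$-module. They keep this
property when an element of $A$ is inverted, so we may assume that all
$\psi(g_jy_i)$, $\psi\in\Psi$, lie in $\sum Ay_i$. Then $\sum Ay_i$ is
$\Psi$-stable. Let $x_1,\ldots,x_r$ generate the algebra $A$, and let $V_D$ be
the $k_0$-span of the $x^\alpha y_i$ with $|\alpha|\leq D$. Choose $C$ such that
$\psi(\beta x^\alpha y_i)\in V_C$ for all $\psi$ and $i$, all
$\alpha\in\{0,\ldots,p-1\}^r$, and all $\beta$ in a basis of $k_0$ over
$k_0^p$. Then $\psi(V_D)\subseteq V_{\lfloor D/p\rfloor+C}$, so $V_{2C}$ is
stable.

In general, the same argument over $k$ gives $x_1,\ldots,x_r\in R$ such that
$\sum k[x]y_i$ is stable. Let $\beta$ now run over a basis of
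$k_0(t_1,\ldots,t_d)$ over its $p$-th powers. By separability, these elements
span every intermediate field $K$ over $K^p$. Choose $K$ finite over
$k_0(t_1,\ldots,t_d)$ such that $\sum K[x]y_i$ contains all
$\psi(\beta x^\alpha y_i)$ with $\alpha\in\{0,\ldots,p-1\}^r$. This
$K[x]$-module is stable, and the first case applies to it.
\end{proof}

A subset of a finite dimensional $k_0$-vector space is \emph{constructible} if
it is a finite Boolean combination of zero sets of polynomials over $k_0$.

\begin{lem}\label{lem:constructible}
Let $k_0\subseteq k$ be fields, and let $R$ be an algebra of finite type over
$k$ or its localization at a prime. Let $W$ be a finite dimensional
$k_0$-subspace of a finitely generated $R$-module $M$. Then the set of
$(v_0,\ldots,v_r)\in W^{r+1}$ with $v_0\in Rv_1+\cdots+Rv_r$ is constructible.
\end{lem}

\begin{proof}
We may replace $R$ by $S$ or $S_P$, where $S$ is a polynomial ring over $k$ and
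$P$ is a prime. Present $M$ by generators that include a basis of $W$, with
relations $g_1,\ldots,g_s\in S^h$. Each $v_i$ lifts to its vector of
coordinates in $k_0^h\subseteq S^h$. Consider the linear system
\[
a_0v_0+\cdots+a_rv_r+a'_1g_1+\cdots+a'_sg_s=0\qquad(a_i,a'_j\in S).
\]
Membership means that it has a solution with $a_0=1$ if $R=S$, and one with
$a_0\notin P$ if $R=S_P$. By Hermann's bounds \cite[Section 3]{Asc}, the
solutions of a homogeneous linear system over $S$ are generated in degree at
most $D$, and a solvable inhomogeneous system has a solution of degree at most
$D$. Here $D$ depends only on $\dim S$, the size of the system and the degrees
of its entries. So we may bound the degrees of $a_i,a'_j$ independently of the
$v_i$.

We obtain a finite linear system over $k$ whose entries are polynomials in the
coordinates of the $v_i$. If $R=S$, we ask whether it is solvable with $a_0=1$.
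If $R=S_P$, we ask whether adding the $k$-linear equations $a_0\in P$ raises
its rank. Both questions are decided by the vanishing of minors. Expanding the
coefficients of the minors in a basis of $k$ over $k_0$ gives polynomial
conditions over $k_0$.
\end{proof}

A set of words over a finite alphabet is a \emph{regular language} if a finite
automaton recognizes it. Regular languages are closed under Boolean operations,
reversal, and images under maps of alphabets. Over a product alphabet they are
therefore closed under existential and universal quantification of a component.
A regular language $L$ has only finitely many quotients $\{w\mid uw\in L\}$.
See \cite[Chapter 4]{AS} for these facts.

The proof of the next lemma is Derksen's argument \cite[Section 5]{Der},
applied to products of matrices; see also \cite{AB}.

\begin{lem}\label{lem:derksen}
Let $(\Phi_\gamma)_{\gamma\in\Gamma}$ be finitely many $p$-linear endomorphisms
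of a finite dimensional vector space $H$ over a field $K$. For $x\in H$ and
$\ell\in H^*$, the words $\gamma_1\ldots\gamma_e$ with
$\ell(\Phi_{\gamma_e}\cdots\Phi_{\gamma_1}x)=0$ form a regular language.
\end{lem}

\begin{proof}
Write the elements of $H$ as rows. Then $\Phi_\gamma(z)=z^{(p)}A_\gamma$ and
$\ell(z)=zv$ for matrices $A_\gamma$ and a column $v$, where $z^{(p)}$ is the
entrywise $p$-th power. We may assume that $K$ is finitely generated over
$\FF_p$. Take a basis $(h_j)$ of $K$ over $K^p$, and define $p^{-1}$-linear
maps $\psi_{\gamma j}$ on columns by
$A_\gamma w=\sum_jh_j\,\psi_{\gamma j}(w)^{(p)}$. Then
\[
\Phi_\gamma(z)\,w=\sum_jh_j\big(z\,\psi_{\gamma j}(w)\big)^p,
\]
which vanishes exactly when all $z\,\psi_{\gamma j}(w)$ do. Hence a word is in
the language if and only if
$x\,\psi_{\gamma_1j_1}\cdots\psi_{\gamma_ej_e}(v)=0$ for all $j_1,\ldots,j_e$.
By Lemma \ref{lem:stable} with $k=k_0=\FF_p$ and $R=K$, the column $v$ lies in
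a finite set $V$ stable under all $\psi_{\gamma j}$. Consider the automaton
whose states are the subsets of $V$, with initial state $\{v\}$ and transitions
$U\mapsto\bigcup_j\psi_{\gamma j}(U)$, and which accepts $U$ if $x$ annihilates
it. It recognizes the reversed language.
\end{proof}

\begin{cor}\label{cor:derksen}
Let $(\psi_\gamma)_{\gamma\in\Gamma}$ be finitely many $p^{-1}$-linear
endomorphisms of a finite dimensional vector space $V$ over a perfect field.
For $v\in V$ and a constructible $Z\subseteq V$, the words
$\gamma_1\ldots\gamma_e$ with $\psi_{\gamma_1}\cdots\psi_{\gamma_e}(v)\in Z$
form a regular language.
\end{cor}

\begin{proof}
We may assume that $Z$ is the zero set of one polynomial $P$. In coordinates,
$\psi_\gamma(z)^{(p)}=A_\gamma z$ for a matrix $A_\gamma$. On the space of
polynomials $Q$ of degree at most $\deg P$, put
$\Phi_\gamma Q=Q^{(p)}\circ A_\gamma$, where $Q^{(p)}$ is obtained by raising
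the coefficients to the $p$-th power. This map is $p$-linear, and
$(\Phi_\gamma Q)(z)=Q(\psi_\gamma z)^p$. Thus
\[
P(\psi_{\gamma_1}\cdots\psi_{\gamma_e}v)^{p^e}
=(\Phi_{\gamma_e}\cdots\Phi_{\gamma_1}P)(v),
\]
and Lemma \ref{lem:derksen} applies with $\ell$ the evaluation at $v$.
\end{proof}

\section{Automatic sets associated to mixed test ideals}

In this section $\tau(\bc)\subseteq M$ is an admissible family over a ring $R$
essentially of finite type over an $F$-finite field $k$. We set
\[
\II=[0,1)^n,\quad\DD=\II\cap\mathbb Z[1/p]^n,\quad
\Lambda_l=\{0,\ldots,l-1\}^n,\quad\Sigma=\Lambda_p.
\]
A word $w=\bb_1\ldots\bb_e$ over $\Sigma$ represents the point
$[w]=\sum\bb_i/p^i$ of $\DD$.

\begin{defn}
For $X\subseteq\Rn$ and $\bb\in\NN^n$, let
$X_{q|\bb}=\{\bt\in\II\mid(\bt+\bb)/q\in X\}$. We call $X$ \emph{automatic} if,
for each $l$, only finitely many sets $X_{q|\bb}$ occur as $q$ runs over the
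powers of $p$ and $\bb$ over $\Lambda_{lq}$.
\end{defn}

\begin{lem}\label{lem:automatic}
Suppose that the characteristic function of $X$ has the property in
\textup{(A1)}, and that $L_{\bj}=\{w\mid\bj+[w]\in X\}$ is regular for every
$\bj\in\NN^n$. Then $X$ is automatic.
\end{lem}

\begin{proof}
For $q=p^e$ and $\bb\in\Lambda_{lq}$, write $\bb/q=\bj+[u]$ with
$\bj\in\Lambda_l$ and $u$ of length $e$. Then $[w]\in X_{q|\bb}$ if and only if
$uw\in L_{\bj}$. So there are finitely many sets $X_{q|\bb}\cap\DD$. Each
determines $X_{q|\bb}$, since every point of $\II$ is a limit from above of
points of $\DD$.
\end{proof}

We now produce generators of $\tau(\bc)$ from the digits of $\bc$.

\begin{prop}\label{prop:generators}
For every large enough $l$ there exist a finitely generated $R$-module $M'$,
linear maps $\pi_{\bj}:M'\to M$ for $\bj\in\Lambda_l$, finite sets
$G\subseteq M'$ and $\Gamma$, and $p^{-1}$-linear maps
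$\psi_{\bb,\gamma}:M'\to M'$ for $(\bb,\gamma)\in\Sigma\times\Gamma$, with the
following property. For words $w=\bb_1\ldots\bb_e$ and
$\omega=\gamma_1\ldots\gamma_e$ put
$\psi_{w,\omega}=\psi_{\bb_1,\gamma_1}\cdots\psi_{\bb_e,\gamma_e}$. Then
\[
\tau(\bj+[w])=\sum_{v\in G,\ \omega\in\Gamma^e}\pi_{\bj}\psi_{w,\omega}(Rv)
=\sum_{v\in G,\ \omega\in\Gamma^e}R\,\pi_{\bj}\psi_{w,\omega}(v).
\]
\end{prop}

\begin{proof}
We first reduce to the case where all $e_j=1$ in (A3). Let $h=\max e_j$ and
\[
\tilde\tau(\bc)=\bigoplus_{s=0}^{h-1}F^s_*\tau(p^s\bc)\subseteq
\bigoplus_{s=0}^{h-1}F^s_*M.
\]
The maps $\kappa_j:F_*^{e_j-1}M\to M$ and the identity maps
$F_*^{s-1}M\to F_*^sM$ are $p^{-1}$-linear. Extended by zero, they give (A3)
for $\tilde\tau$. If $\fa_i$ has $\mu$ generators and $c_i\geq m+\mu$, then
\eqref{eq:pigeon} gives
\[
\tau(q\bc+q\be_i)=\fa_i^{(\mu+1)q}\tau(q\bc-\mu q\be_i)=\fa_i^{[q]}\tau(q\bc),
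\]
so $\tilde\tau$ satisfies (A2). As $\tau$ is a projection of $\tilde\tau$, we
may replace $\tau$ by $\tilde\tau$.

Let $l>m$, let $M'=M^{\Lambda_l}$ with projections $\pi_{\bj}$, and put
$\mathcal T(\bt)=\bigoplus_{\bj\in\Lambda_l}\tau(\bj+\bt)$ for $\bt\in\II$. For
$\bb\in\Sigma$ and $\bj'=\min(p\bj+\bb,(l-1)\boldsymbol1)$, (A2) and (A3) give
\[
\tau\big(\bj+(\bt+\bb)/p\big)
=\sum_i\kappa_i\big(\fa^{p\bj+\bb-\bj'}\tau(\bj'+\bt)\big).
\]
Choosing generators of the ideals $\fa^{p\bj+\bb-\bj'}$, we obtain finitely
many $p^{-1}$-linear endomorphisms of $M'$, independent of $\bt$, such that
\begin{equation}\label{eq:step}
\mathcal T\big((\bt+\bb)/p\big)=\sum_{\gamma\in\Gamma}
\psi_{\bb,\gamma}(\mathcal T(\bt)).
\end{equation}
Here we add zero maps to make $\Gamma$ independent of $\bb$. Let $g$ run over
finitely many generators of $R$ over $R^p$. Every $p^{-1}$-linear $\psi$
satisfies $\psi(Rv)=\sum_gR\,\psi(gv)$. Replace each map $\psi$ in our list by
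the maps $v\mapsto\psi(gv)$. Then \eqref{eq:step} still holds, and the images
of generators of $\mathcal T(\bt)$ generate $\mathcal T((\bt+\bb)/p)$. Let $G$
generate $\mathcal T(\boldsymbol0)$, and use induction on $e$.
\end{proof}

Comparison with a fixed submodule requires no further hypothesis.

\begin{thm}\label{thm:BJ}
For every submodule $N\subseteq M$, the set $\{\bc\mid\tau(\bc)\subseteq N\}$
and its complement are automatic.
\end{thm}

\begin{proof}
Fix $\bj$ and apply Proposition \ref{prop:generators} with $\bj\in\Lambda_l$.
By Lemma \ref{lem:stable} with $k_0=k$, there is a finite dimensional $k$-space
$V\supseteq G$ stable under all $\psi_{\bb,\gamma}$. Let
$\ell_1,\ldots,\ell_s\in V^*$ cut out $V\cap\pi_{\bj}^{-1}(N)$. Then
$\tau(\bj+[w])\subseteq N$ if and only if $\ell_i(\psi_{w,\omega}(kv))=0$ for
all $i$, all $v\in G$ and all $\omega$.

Fix a nonzero $p^{-1}$-linear map $\theta:k\to k$. The assignment
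$\ell\mapsto\theta\circ\ell$ from $V^*$ to the $p^{-1}$-linear maps $V\to k$ is
injective, hence bijective by a dimension count over $k^p$. So the rule
$\theta\circ\Phi_{\bb,\gamma}(\ell)=\ell\circ\psi_{\bb,\gamma}$ defines
$p$-linear endomorphisms of $V^*$. If $W\subseteq V$ is a subspace, so is
$\psi_{\bb,\gamma}(W)$. Since a linear form maps $W$ to $0$ or onto $k$, the
form $\ell$ vanishes on $\psi_{\bb,\gamma}(W)$ exactly when
$\Phi_{\bb,\gamma}(\ell)$ vanishes on $W$. Therefore
\[
\ell_i(\psi_{w,\omega}(kv))=0\Longleftrightarrow
(\Phi_{\bb_e,\gamma_e}\cdots\Phi_{\bb_1,\gamma_1}\ell_i)(v)=0.
\]
By Lemma \ref{lem:derksen} this is a regular condition on $(w,\omega)$. We
quantify over $i$, $v$ and $\omega$, and apply Lemma \ref{lem:automatic}.
\end{proof}

If $R$ is regular and all $\fa_i\subseteq\sqrt J$, the volume of the bounded
set $B^J(\fa)$ is the $F$-volume of $\fa_1,\ldots,\fa_n$ with respect to $J$
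\cite{BNR}.

\begin{cor}
Let $R$ be a regular domain essentially of finite type over an $F$-finite
field, and let the $\fa_i$ be nonzero. Then $B^J(\fa)\cap[0,l]^n$ has rational
volume for every ideal $J$ and every $l\in\NN$. In particular, $F$-volumes in
$R$ are rational.
\end{cor}

\begin{proof}
The set $X=B^J(\fa)$ is open in $\Rn$ by (A1) and monotonicity. Consider the
finite collection formed by $\emptyset$, $\II$ and the $X_{q|\bb}$ with
$\bb\in\Lambda_{lq}$. The volumes of its members $Y$ solve the rational linear
system
\[
x_\emptyset=0,\qquad x_{\II}=1,\qquad
x_Y=p^{-n}\sum_{\bb\in\Sigma}x_{Y_{p|\bb}}.
\]
It suffices to see that the solution is unique. Let $(z_Y)$ be a difference of
two solutions, and choose $Y$ with $|z_Y|$ maximal. The last equation forces
$z_{Y_{q|\boldsymbol0}}=z_Y$ for all $q$. By (A1), $Y_{q|\boldsymbol0}$ is
$\emptyset$ or $\II$ for large $q$, so $z_Y=0$.
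\end{proof}

To compare two varying members of the family we need the following hypothesis.
\begin{enumerate}
\item[(H)] The field $k$ is separable algebraic over $k_0(t_1,\ldots,t_d)$,
with $k_0$ perfect and $d\geq0$. The ring $R$ is of finite type over $k$, or is
the localization of such an algebra at a prime. If $k_0=\FF_p$, any $R$
essentially of finite type over $k$ is allowed.
\end{enumerate}
Every finitely generated extension of a perfect field has this form. The last
sentence of (H) covers the rings of \cite[Theorem 4.6]{Per}.

\begin{thm}\label{thm:relation}
Under \textup{(H)}, the set
$\{(\bc,\bd)\mid\tau(\bc)\subseteq\tau(\bd)\}\subseteq\mathbb R_{\geq0}^{2n}$
is automatic.
\end{thm}

\begin{proof}
Fix $\bj,\bj'$ and apply Proposition \ref{prop:generators} with
$\bj,\bj'\in\Lambda_l$. Lemma \ref{lem:stable} gives a $k_0$-space
$V\supseteq G$ of finite dimension $r$, stable under all $\psi_{\bb,\gamma}$.
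The set
\[
Z=\Big\{(z_0,\ldots,z_r)\in V^{r+1}\ \Big|\
\pi_{\bj}(z_0)\in\sum_{i=1}^rR\,\pi_{\bj'}(z_i)\Big\}
\]
is constructible. This follows from Lemma \ref{lem:constructible}, or from the
finiteness of $V$ when $k_0=\FF_p$. Fix $v_0,\ldots,v_r\in G$. Corollary
\ref{cor:derksen}, applied to $V^{r+1}$, shows that
\begin{equation}\label{eq:Z}
\big(\psi_{w,\omega_0}(v_0),\ \psi_{w',\omega_1}(v_1),\ \ldots,\
\psi_{w',\omega_r}(v_r)\big)\in Z
\end{equation}
is a regular condition on the word $(w,w',\omega_0,\ldots,\omega_r)$ over
$\Sigma^2\times\Gamma^{r+1}$.

For fixed $w'$, all the vectors $\psi_{w',\omega}(v)$ lie in $V$, so some $r$
of them span the others over $k_0$. Hence
$\tau(\bj+[w])\subseteq\tau(\bj'+[w'])$ if and only if for every
$(v_0,\omega_0)$ there exist $(v_1,\omega_1),\ldots,(v_r,\omega_r)$ satisfying
\eqref{eq:Z}. This is a regular condition on $(w,w')$, and Lemma
\ref{lem:automatic} in dimension $2n$ finishes the proof.
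\end{proof}

\begin{rem}\label{rem:finite}
If $k_0=\FF_p$, then $V$ is finite, so by (A1) $\tau$ takes finitely many
values on each bounded set. Whenever $\tau$ has this finiteness property,
Theorem \ref{thm:relation} holds without (H). Indeed, $\mathcal T$ then takes
finitely many values, and by \eqref{eq:step} the module $\tau((\bt+\bb)/q)$,
for $\bb\in\Lambda_{lq}$, depends on $\bt$ only through $\mathcal T(\bt)$. This
is essentially the argument of \cite{Per}.
\end{rem}

\section{The constancy regions}

For $\varphi:\Rn\to\mathbb Q$ and $\bb\in\NN^n$, write
$T_{q|\bb}\varphi(\bt)=\varphi((\bt+\bb)/q)$.

\begin{defn}\label{def:fractal}
The function $\varphi$ is a \emph{$p$-fractal} if, for every integer $l\geq1$,
the restrictions to $[0,l]^n$ of the functions $T_{q|\bb}\varphi$, for all $q$
and all $\bb\in\Lambda_{lq}$, span a finite dimensional $\mathbb Q$-vector
space.
\end{defn}

\begin{rem}\label{rem:fractal}
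As in the proof of \cite[Theorem 4.6]{Per}, the functions are compared on
bounded cubes. One gets the same notion by restricting them to $\II$, because
$T_{q|\bb}\varphi(\bj+\bt)=T_{q|\bb+\bj}\varphi(\bt)$ and $l$ is arbitrary. In
particular, the characteristic function of an automatic set is a $p$-fractal.
Our counterexamples use only the case $l=1$.
\end{rem}

The next proposition labels the classes of an equivalence relation, even when a
bounded set meets infinitely many of them. Choosing least representatives is a
familiar device in the theory of automatic structures \cite{KN}.

\begin{prop}\label{prop:label}
Let $\sim$ be an equivalence relation on $\Rn$ whose graph $E$ is automatic.
Suppose that every $\bc$ is equivalent to a point of $\lfloor\bc\rfloor+\DD$.
Then there is a $p$-fractal $\varphi:\Rn\to\NN$ such that $\bc\sim\bd$ if and
only if $\varphi(\bc)=\varphi(\bd)$.
\end{prop}

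\begin{proof}
Choose a bijection $\iota:\Sigma\to\{0,\ldots,p^n-1\}$ with
$\iota(\boldsymbol0)=0$. The rule
$\nu([\bb_1\ldots\bb_e])=\sum_i\iota(\bb_i)p^{n(i-1)}$ defines a bijection
$\nu:\DD\to\NN$. For $\ba\in\Lambda_q$ and $\bs\in\DD$ it satisfies
\begin{equation}\label{eq:nu}
\nu\big((\bs+\ba)/q\big)=\nu(\ba/q)+q^n\nu(\bs),\qquad0\leq\nu(\ba/q)<q^n.
\end{equation}
List $\NN^n$ as $\bj_0,\bj_1,\ldots$ so that every $\Lambda_l$ is an initial
segment. Let $i(\bc)$ be the least $i$ such that $\bj_i+\DD$ meets the class of
$\bc$, and put
\[
\rho(\bc)=\min\{\nu(\bs)\mid\bs\in\DD,\ \bj_{i(\bc)}+\bs\sim\bc\},\qquad
\varphi(\bc)=2^{i(\bc)}\big(2\rho(\bc)+1\big).
\]
The number $\varphi(\bc)$ depends only on the class of $\bc$, and it determines
a point of that class. It remains to prove that $\varphi$ is a $p$-fractal.

Fix $l$, and let $\mathcal Y$ be the finite collection of the sets
$E_{q|(\bb,\bb')}\subseteq\II\times\II$ with $\bb,\bb'\in\Lambda_{lq}$. For
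$Y\in\mathcal Y$ and $\bt\in\II$ let
\[
\rho_Y(\bt)=\min\{\nu(\bs)\mid\bs\in\DD,\ (\bt,\bs)\in Y\}\in\NN\cup\{\infty\}.
\]
Partition $\II$ according to which $\rho_Y(\bt)$ are finite and which
inequalities $\rho_Y(\bt)\leq\rho_{Y'}(\bt)$ hold. This gives finitely many
cells, and they do not depend on $q$ or $\bb$.

Now fix $q$ and $\bb\in\Lambda_{lq}$, and let $\bc=(\bt+\bb)/q$ with
$\bt\in\II$. By hypothesis $i(\bc)<l^n$. For $i<l^n$ and $\ba\in\Lambda_q$ put
$Y(i,\ba)=E_{q|(\bb,\,q\bj_i+\ba)}\in\mathcal Y$. Each point of $\bj_i+\DD$ is
uniquely of the form $\bj_i+(\bs+\ba)/q$ with $\bs\in\DD$, and it is equivalent
to $\bc$ exactly when $(\bt,\bs)\in Y(i,\ba)$. Among the pairs $(i,\ba)$ with
$\rho_{Y(i,\ba)}(\bt)<\infty$, take the one for which
\[
\big(i,\ \rho_{Y(i,\ba)}(\bt),\ \nu(\ba/q)\big)
\]
is lexicographically least. By \eqref{eq:nu},
\[
T_{q|\bb}\varphi(\bt)=2^i\big(2\nu(\ba/q)+1\big)
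+2^{i+1}q^n\rho_{Y(i,\ba)}(\bt).
\]
The chosen pair is the same for all $\bt$ in one cell. So on $\II$ every
$T_{q|\bb}\varphi$ lies in the span of the finitely many functions $\chi_C$ and
$\chi_C\,\rho_Y$. Here $\chi_C$ is the characteristic function of a cell $C$,
and $Y$ is such that $\rho_Y$ is finite on $C$.
\end{proof}

\begin{thm}\label{thm:main}
Assume \textup{(H)}, and let $\tau(\bc)$ be an admissible family, for instance
the mixed test ideals of nonzero ideals in a regular domain $R$. Then there is
a $p$-fractal $\varphi:\Rn\to\NN$ with
\[
\tau(\bc)=\tau(\bd)\Longleftrightarrow\varphi(\bc)=\varphi(\bd).
\]
Moreover, each constancy region is automatic, so its characteristic function is
a $p$-fractal.
\end{thm}

\begin{proof}
The set $E=\{(\bc,\bd)\mid\tau(\bc)=\tau(\bd)\}$ is the intersection of the set
in Theorem \ref{thm:relation} with its transpose, so it is automatic. By (A1),
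Proposition \ref{prop:label} applies and gives $\varphi$. A constancy region
$X$ contains a point $\bd\in\mathbb Z[1/p]^n$, and
\[
X_{q|\bb}=\{\bt\in\II\mid(\bt,\,q\bd-\lfloor q\bd\rfloor)\in
E_{q|(\bb,\lfloor q\bd\rfloor)}\}.
\]
Since $q\bd-\lfloor q\bd\rfloor$ takes finitely many values, $X$ is automatic.
\end{proof}

\section{Examples}

Our examples are computed in $R=A[x,y]$, where $A$ is an $F$-finite field, the
ring $\FF_p[[t]]$, or a localization of $k[s]$ with $k$ perfect. In each case
$A$ has a basis $(h_j)$ over $A^q$. We grade $R$ with $A$ in degree zero. The
\emph{linear part} of a homogeneous ideal $I\subseteq(x,y)$ is
$I\cap(Ax+Ay)$. It equals $Ax+Ay$ if and only if $I=(x,y)$. Throughout,
\[
f_1=xy(x+y).
\]

\begin{lem}\label{lem:linear}
Let $0\leq m<q$, and let $P\in R$ be a form of degree $2m$ in which $x^{2m}$
has coefficient $1$. Expand $P(x,1)(1+x)^{-m-1}=\sum_iH_ix^i$, with
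$H_{-1}=0$, and put
\[
G=f_1^{q-1-m}y^mP,\qquad
\Theta(\alpha x+\beta y)=\alpha x+(H_{m-1}\alpha+H_m\beta)y.
\]
If $I\subseteq(x,y)$ is a homogeneous ideal, then $(GI)^{[1/q]}$ is homogeneous
and contained in $(x,y)$. Its linear part is generated by the forms
$\alpha_jx+\beta_jy$, where
\[
\Theta(L)=\sum_jh_j(\alpha_j^qx+\beta_j^qy)
\]
and $L$ runs over generators of the linear part of $I$.
\end{lem}

\begin{proof}
Apply \eqref{eq:root} with the basis $h_jx^ay^b$, $0\leq a,b<q$. A form of
degree $D$ contributes generators of degree $(D-a-b)/q$. Since $\deg G=3q-3$,
the forms in $GI$ have $D\geq3q-2$. So all contributions have degree at least
one, with equality only if $D=3q-2$ and $a=b=q-1$. The linear generators thus
come from the coefficients of $x^{2q-1}y^{q-1}$ and $x^{q-1}y^{2q-1}$ in $GL$,
where $L=\alpha x+\beta y$. At $y=1$ this product is
\[
x^{q-1-m}(1+x)^{q-1-m}P(x,1)(\alpha x+\beta).
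\]
Its coefficient of $x^{2q-1}$ is $\alpha$. Since $(1+x)^q\equiv1$ modulo
$x^{m+1}$, its coefficient of $x^{q-1}$ is $H_{m-1}\alpha+H_m\beta$.
\end{proof}

For $m=0$ we get $G=f_1^{q-1}$, and $\Theta$ is the identity. For $m=1$ and
$\lambda,\mu\in A$, put
\[
g_{\lambda,\mu}=y\big(x^2+(\mu+2\lambda)xy+\lambda y^2\big).
\]
Then $G=f_1^{q-2}g_{\lambda,\mu}$ has $H_0=\lambda$ and $H_1=\mu$, so
$\Theta(x+zy)=x+(\lambda+\mu z)y$.

\begin{example}[Infinitely many test ideals]\label{ex:infinite}
Let $A=k$ be perfect, let $t\in k$ be transcendental over $\FF_p$, and let
$f_2=x+ty$. By \eqref{eq:recursion} and Lemma \ref{lem:linear}, the ideal
\[
\tau\big(f_1^{1-1/q}f_2^{1/q}\big)=\big(f_1^{q-1}f_2\big)^{[1/q]}
\]
has linear part $k\,(x+t^{1/q}y)$. These ideals are pairwise distinct.
\end{example}

The remaining examples use the following obstruction. By a \emph{contraction}
we mean a map $S(\bc)=(\bc+\bb)/q$ with $\bb\in\Lambda_q$. Contractions are
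closed under composition and map $[0,1]^n$ to itself.

\begin{lem}\label{lem:rank}
Let $X\subseteq\Rn$. Suppose that for every $N$ there are points
$\bc_1,\ldots,\bc_N\in[0,1]^n$ and contractions $S^{(1)},\ldots,S^{(N)}$ with
$S^{(i)}(\bc_i)\notin X$ for all $i$ and $S^{(i)}(\bc_j)\in X$ for all $j<i$.
Then $X$ is not a fiber of a $p$-fractal.
\end{lem}

\begin{proof}
If $X=\varphi^{-1}(a)$, the matrix $\big(\varphi(S^{(i)}(\bc_j))-a\big)$ is
triangular with nonzero diagonal. So the constants and the functions
$T_{q|\bb}\varphi$, $\bb\in\Lambda_q$, span a space of dimension at least $N$
on $[0,1]^n$, for every $N$.
\end{proof}

\begin{example}[A Laurent series field]\label{ex:laurent}
Let $A=\FF_p((t))$, $m=p^3$ and $q=p^4$. Choose a sequence
$\varepsilon_0,\varepsilon_1,\ldots\in\{0,1\}$ that is not eventually periodic,
and set
\[
u_j=\sum_{i\geq0}\varepsilon_{i+j}\,t^{q^i},\qquad\text{so that}\qquad
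u_j=\varepsilon_jt+u_{j+1}^q.
\]
We construct $f_2$ so that the constancy region of $(x,y)$ for the pair
$f_1,f_2$ records the whole sequence. Write $u=u_0$, and let
\[
f_2=y^mP,\qquad P=(x+uy)^{2m-2}(x^2+\lambda xy+\mu y^2),
\]
where $\lambda,\mu\in\FF_p(t,u)$ are chosen so that $H_{m-1}=-t$ and $H_m=1$.

Such a choice exists. If $(x+u)^{2m-2}(1+x)^{-m-1}=\sum r_ix^i$, then
$H_i=r_{i-2}+\lambda r_{i-1}+\mu r_i$. We must therefore solve two linear
equations with determinant $\Delta=r_{m-1}^2-r_mr_{m-2}$. As a polynomial in
$u$, each $r_i$ with $i\leq m$ is $\binom{2m-2}{i}u^{2m-2-i}$ plus terms of
higher degree. Since $(1+x)^{2m-2}=(1+x^m)(1+x)^{m-2}$, these binomial
coefficients are $1,0,1$ for $i=m-2,m-1,m$. Hence the lowest term of $\Delta$
is $-u^{2m-2}$. As $u$ is a nonzero element of $t\FF_p[[t]]$, we get
$\Delta\neq0$.

We start at $\bc_0=(0,\frac1{2m-2})$. Let $Q$ be a large power of $p$ and
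$a=\lceil Q/(2m-2)\rceil$. Then $f_2^a$ is $(x+uy)^Q$ times a nonzero form of
degree $3ma-Q$. This degree is less than $Q$ because $m>4$, so by
\eqref{eq:root} that form has unit root ideal. Thus
\[
\tau(f^{\bc_0})=(x+u_0y).
\]

For $\delta\in\{0,1\}$ let $S_\delta(\bc)=(\bc+\bb_\delta)/q$, where
$\bb_0=(q-1,0)$ and $\bb_1=(q-1-m,1)$. By \eqref{eq:recursion}, the passage
from $\bc$ to $S_\delta(\bc)$ is described by Lemma \ref{lem:linear} with
\[
\Theta_\delta(\alpha x+\beta y)=\alpha x+(\beta-\delta t\alpha)y.
\]
Suppose that the linear part at $\bc$ is $A(x+u_jy)$. We have
\[
\Theta_\delta(x+u_jy)=(x+u_{j+1}^qy)+t\,(\varepsilon_j-\delta)y,
\]
and $1,t,\ldots,t^{q-1}$ is a basis of $A$ over $A^q$. So the linear part at
$S_\delta(\bc)$ is $A(x+u_{j+1}y)$ if $\delta=\varepsilon_j$, and $Ax+Ay$
otherwise. Once it is $Ax+Ay$ it stays so, because $\Theta_\delta$ is
invertible. If $X$ is the constancy region of $(x,y)$, it follows that
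\begin{equation}\label{eq:prefix}
S_{\delta_{e-1}}\cdots S_{\delta_0}(\bc_0)\notin X\Longleftrightarrow
\delta_0\ldots\delta_{e-1}=\varepsilon_0\ldots\varepsilon_{e-1}.
\end{equation}

The tails of our sequence are pairwise distinct. Given $N$, we can therefore
choose $e$ such that the blocks $\varepsilon_i\ldots\varepsilon_{i+e-1}$,
$1\leq i\leq N$, are distinct. Put
\[
\bc_j=S_{\varepsilon_{j-1}}\cdots S_{\varepsilon_0}(\bc_0),\qquad
S^{(i)}=S_{\varepsilon_{i+e-1}}\cdots S_{\varepsilon_i}.
\]
By \eqref{eq:prefix}, $S^{(i)}(\bc_j)\notin X$ if and only if $i=j$. By Lemma
\ref{lem:rank}, $X$ is not a fiber of any $p$-fractal. In particular, its
characteristic function is not a $p$-fractal.
\end{example}

\begin{rem}
The same computation works over the subfield $\FF_p(t,u_0,u_1,\ldots)$, which
has $p$-basis $t$ and is algebraic over $\FF_p(t,u_0)$. This gives a
counterexample with two ideals, in dimension two, over a field of transcendence
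degree two. For regular domains of finite type over an $F$-finite field, none
of these three numbers can be lowered. If $n=1$, Remark \ref{rem:finite}
applies by the discreteness of $F$-jumping numbers \cite[Theorem 3.1]{BMS}. It
applies if $\dim R=1$, since only finitely many ideals then contain a given
nonzero one. Finally, a field $k$ of transcendence degree at most one is either
perfect or separable algebraic over $\FF_p(t)$ for any $t\notin k^p$, so (H)
holds.
\end{rem}

\begin{example}[A complete local ring]\label{ex:complete}
Let $A=\FF_p[[t]]$ and $q=p$, and define the $u_j$ as above. Take
$f_2=g_{-t,1}$, $f_3=x+u_0y$, and
\[
\bc_0=(0,0,1),\qquad\bb_0=(p-1,0,0),\qquad\bb_1=(p-2,1,0).
\]
The initial ideal and the maps $\Theta_\delta$ have the same form as in Example
\ref{ex:laurent}. So the test ideal at
$S_{\delta_{e-1}}\cdots S_{\delta_0}(\bc_0)$ lies in $(x+u_ey)+(x,y)^2$ if
$\delta_i=\varepsilon_i$ for all $i<e$, and equals $(x,y)$ otherwise. It is
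contained in $J=(t,x,y^2)$ in the first case only.

The rings $A[x,y]$ and $\FF_p[[t,x,y]]$ have the same monomial bases over their
Frobenius powers. By \eqref{eq:root}, the test ideals of the first extend to
those of the second. Hence in $\FF_p[[t,x,y]]$ both the constancy region of
$(x,y)$ and the set $B^J(f)$ satisfy \eqref{eq:prefix}, and neither is a fiber
of a $p$-fractal. Thus Theorem \ref{thm:BJ} also fails for general $F$-finite
regular rings.
\end{example}

Our last example explains the restriction on localizations in (H).

\begin{example}[A localization]\label{ex:local}
Let $k$ be perfect and $t\in k$ transcendental over $\FF_p$. Put
$z_e=s-t^{1/p^e}\in k[s]$, so that $z_e+s^p-s=z_{e+1}^p$. Let $A$ be obtained
from $k[s]$ by inverting $z_{e+1}$ for every $e\in\NN$ that is not a square.
Take
\[
f_2=g_{s^p-s,\,1},\qquad f_3=g_{s^{p+1}-s^2,\,s},\qquad f_4=x+z_0y.
\]
Let $\bc_0=(0,0,0,1)$, and let $S$ and $S'$ be the contractions with $q=p$
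given by $(p-2,1,0,0)$ and $(p-2,0,1,0)$. The corresponding maps $\Theta$ send
$x+z_ey$ to $x+z_{e+1}^py$ and to $x+s\,z_{e+1}^py$, respectively. By Lemma
\ref{lem:linear}, the linear part at $S^e(\bc_0)$ is $A(x+z_ey)$, and the
linear part at $S'S^e(\bc_0)$ is $Ax+Az_{e+1}y$. So $S'S^e(\bc_0)$ lies in the
constancy region $X$ of $(x,y)$ if and only if $e$ is not a square.

Given $N$, let $r=(N+1)^2$, so that none of $r-1,\ldots,r-N$ is a square. Lemma
\ref{lem:rank} applies with $\bc_j=S^j(\bc_0)$ and $S^{(i)}=S'S^{r-i}$. Hence
$X$ is not a fiber of any $p$-fractal.
\end{example}

\begin{cor}
For a perfect field $k$ the following are equivalent:
\begin{enumerate}
\item $k$ is algebraic over $\FF_p$;
\item in every regular domain of finite type over $k$, each bounded set of
exponents gives only finitely many mixed test ideals;
\item in every regular domain essentially of finite type over $k$, the
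constancy regions are the fibers of a $p$-fractal.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, we may take $k_0=\FF_p$ in (H), and Remark \ref{rem:finite} and
Theorem \ref{thm:main} give (2) and (3). Otherwise (2) fails by Example
\ref{ex:infinite}, and (3) by Example \ref{ex:local}.
\end{proof}

\end{document}
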